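# Finite summability of K-homology for all simple C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goffeng and Mesland proved that every odd K-homology class of a Cuntz–Krieger algebra is represented by a θ-summable unbounded Fredholm module whose phase is p-summable for all p > 0. We prove this for even and odd classes of every separable, simple, non-elementary C\*-algebra, and the phase has finite-rank commutators. Under the UCT, one dense subalgebra works for all classes. For unital simple quasidiagonal algebras the spectral triple itself can be chosen finitely summable. We also show that the Kaminker–Putnam duality class is finitely summable, but not on the canonical generators unless it is zero.

## 1. Introduction

A *spectral triple* $(\mathcal A,H,D)$ over a C\*-algebra $A$ consists of a faithful nondegenerate representation of $A$ on $H$, a self-adjoint operator $D$ with compact resolvent, and a dense \*-subalgebra $\mathcal A\subset A$ whose elements preserve $\operatorname{Dom}D$ and have bounded commutators with $D$. Even triples also carry a grading. The triple is *$p$-summable* if $\operatorname{Tr}(1+D^2)^{-p/2}<\infty$. Its *phase* is $\operatorname{sgn}D$, where $\operatorname{sgn}0=0$.

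Following [GM], a K-homology class is *$p$-summable* if some Fredholm module representing it is $p$-summable on some dense \*-subalgebra.

### Known results

The main theorem of Goffeng and Mesland [GM] represents every odd class of a Cuntz–Krieger algebra by a θ-summable unbounded Fredholm module whose phase is $p$-summable for all $p>0$. The best related results I know are the following.

*Bounded representatives.*

- Crisp [Cr] obtained finite-rank commutators, in both parities, for C\*-algebras of row-finite graphs.
- Finite summability of all classes on one subalgebra was proved by Rave [Ra] for AF algebras, by Emerson and Nica [EN] for boundary crossed products of certain hyperbolic groups, and by Gerontogiannis [Ge] for Ruelle algebras. In the last two cases the exponent depends on a fractal dimension.

*Unbounded representatives.*

- Gerontogiannis, Goffeng and Mesland [GGM] represent the odd classes of Cuntz–Krieger algebras of primitive matrices by spectral triples with logarithmically growing eigenvalues.
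- Deeley, Goffeng and Lorenzo [DGL] represent all classes of $C(X)\rtimes\Gamma$ by finitely summable unbounded cycles, possibly of higher order, when $X$ is a finite CW-complex and $\Gamma$ is finitely generated nilpotent.
- Skalski and Zacharias [SZ] construct spectral triples on quasidiagonal algebras, without control of summability.

*Obstructions.*

- A finitely summable spectral triple yields a tracial state [Co].
- The algebra $\bigoplus_jC(S^{2j-1})$ has a class that is not finitely summable [GM].
- Puschnigg [Pu] obstructs finite summability on the group ring of a higher rank lattice. The introduction of [DGL] reads this as indicating that no nonzero class of the reduced C\*-algebra of such a lattice is finitely summable.

### New results

Call a C\*-algebra *admissible* if it is separable and has a faithful irreducible representation whose image contains no nonzero compact operator. Every separable simple C\*-algebra other than $M_n$ and the compact operators $\mathbb K$ is admissible. No nuclearity or exactness is assumed.

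**Theorem A.** *Let $A$ be admissible and let $S\subset K^0(A)\sqcup K^1(A)$. Assume that $S$ is countable or that $A$ satisfies the UCT. Then there is a dense \*-subalgebra $\mathcal A\subset A$ such that every $x\in S$ is represented by a spectral triple $(\mathcal A,H,D)$ with*

1. *$\operatorname{Tr}e^{-|D|}<\infty$;*
2. *$[\operatorname{sgn}D,a]$ of finite rank for every $a\in\mathcal A$.*

*The conclusion also holds for all classes of every Cuntz–Krieger algebra, simple or not, with $\mathcal A$ generated by the canonical generators.*

Condition 1 implies θ-summability. Condition 2 implies that the phase is $p$-summable for all $p>0$. The last sentence of the theorem combines Crisp's result with Lemma 3 below.

Thus every class of every separable simple non-elementary C\*-algebra has degree of summability $0$. This includes $C_r^*(SL_3(\mathbb Z))$, which is simple by [BCH], so Puschnigg's obstruction does not extend to arbitrary dense subalgebras. For unital algebras without tracial states, the logarithmic eigenvalue growth in condition 1 is optimal, because super-logarithmic growth produces a trace [GRU].

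**Theorem B.** *Let $A$ be unital, simple, separable, infinite-dimensional and quasidiagonal.*

1. *Every class in $K^0(A)$ is represented by a spectral triple that is $p$-summable for all $p>0$.*
2. *Every class in $K^1(A)$ is represented by a spectral triple that is $p$-summable for all $p>1$. If the class pairs nontrivially with $K_1(A)$, then $p=1$ is impossible.*

Separable nuclear UCT algebras with a faithful trace are quasidiagonal [TWW]. Theorem B therefore gives a converse to Connes' obstruction.

**Corollary C.** *Let $A$ be unital, simple, separable, infinite-dimensional and nuclear, and assume the UCT. Then every class in $K^*(A)$ is represented by a finitely summable spectral triple if and only if $A$ has a tracial state.*

For example, this covers $C(X)\rtimes\Gamma$ for every free minimal action of a countably infinite amenable group on a compact metrizable space. There is no restriction on the growth of $\Gamma$ or the dimension of $X$.

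Goffeng and Mesland also raised the problem of finite summability of the duality class $\Delta\in K^1(O_\Lambda\otimes O_{\Lambda^T})$ of [KP]. For general $\Lambda$ they obtained θ-summability.

**Theorem D.** *Let $\Lambda$ be an irreducible $0$–$1$ matrix that is not a permutation matrix. Then $\Delta$ has a representative with finite-rank commutators on a dense \*-subalgebra. If $\det(1-\Lambda)\ne\pm1$, no representative of $\Delta$ is finitely summable on a \*-subalgebra containing the generators $S_i\otimes1$.*

Unlike those of [GM, EN, Ge], our subalgebras for admissible algebras are not explicit. Theorem D shows that they cannot in general be the canonical ones.

The method is as follows. Voiculescu's theorem moves a cycle onto irreducible representations. The off-diagonal part of $a$ with respect to $F$ then runs through *all* compact off-diagonal operators as $a$ runs through $A$. By the open mapping theorem it has finite rank for a dense set of $a$.

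## 2. Changing the representation of a cycle

In Sections 2 and 3, $A$ is unital and separable. For a commutative C\*-algebra $B$, call a unital \*-homomorphism $A\to M(B\otimes\mathbb K)$ *ample* if each of its fibres is faithful modulo the compact operators. Besides standard KK-theory, we use the following classical results.

**(V)** Let $B$ be $\mathbb C$, $c_0$ or $C(\mathbb T)$, and let $\rho,\sigma$ be ample. Then there is a unitary $W\in M(B\otimes\mathbb K)$ with $W\sigma(a)W^*-\rho(a)\in B\otimes\mathbb K$ for all $a$.

For $B=\mathbb C$ this is Voiculescu's theorem [V1], which also makes the differences arbitrarily small on a given finite set. For $c_0$, apply that theorem in the $n$th fibre with error $1/n$ on the first $n$ terms of a dense sequence. For $C(\mathbb T)$ it is the theorem of Pimsner, Popa and Voiculescu [PPV]; see also [KN].

**(G1)** An admissible algebra has infinitely many pairwise inequivalent faithful irreducible representations. All of them are faithful modulo compacts (Glimm and Dixmier; see [Di, 4.1.10 and §4.7]).

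**(G2)** If $A$ is not of type I, there is a closed projection $q\in A^{**}$ such that $qAq$ is a C\*-subalgebra of $A^{**}$ isomorphic to $\bigotimes_1^\infty M_2$ (Glimm; see [Pe, §6.7]).

**(DD)** Let $Y$ be compact, metrizable and finite-dimensional. A countably generated Hilbert $C(Y)$-module with infinite-dimensional fibres is isomorphic to $C(Y)\otimes\ell^2$ (Dixmier–Douady; see [Di, §10.8]).

Write $[\rho_0,\rho_1,U]$ for the class of the even Kasparov module with representation $\rho_0\oplus\rho_1$ and operator $\begin{pmatrix}0&U^*\\U&0\end{pmatrix}$. Every class in $KK^0(A,B)$ has this form with $\rho_0,\rho_1$ unital. If $R_\theta$ denotes scalar rotation, the homotopy $(1\oplus V)R_\theta(U\oplus1)$, $0\le\theta\le\pi/2$, gives
$$[\rho_0,\rho_1,U]+[\rho_1,\rho_2,V]=[\rho_0,\rho_2,VU].\tag{1}$$

**Lemma 1.** *Let $B$ be $\mathbb C$, $c_0$ or $C(\mathbb T)$, and let $\sigma_0,\sigma_1$ be ample.*

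*(a) Every $y\in KK^0(A,B)$ equals $[\sigma_0,\sigma_1,U]$ for some $U$. If $y_*[1_A]=0$ in $K_0(B)$, then $U$ can be chosen unitary.*

*(b) Every $y\in KK^1(A,B)$ is represented by a cycle $(\sigma_0,F)$ with $F=F^*$.*

*Proof.* (a) By (V), choose a unitary $V$ intertwining $\sigma_0$ with $\sigma_1$ modulo $B\otimes\mathbb K$. Write
$$y-[\sigma_0,\sigma_1,V]=[\rho_0,\rho_1,U_0].$$
Let $\rho=(\rho_0\oplus\rho_1\oplus\sigma_0)^{\oplus\infty}$. By Kasparov's stabilization theorem, $\rho$ is an ample representation on the standard module. Since $\rho_i\oplus\rho\cong\rho$, adding the degenerate cycle $(\rho,\rho,1)$ puts the right-hand side in the form $[\rho,\rho,U_1]$.

Choose a unitary $W$ intertwining $\sigma_0$ with $\rho$ modulo $B\otimes\mathbb K$. By (1), the contributions of $W$ and $W^*$ cancel, and
$$y=[\sigma_0,\sigma_1,VW^*U_1W].$$

Suppose $y_*[1_A]=0$. Then $U_1$ has trivial class in $K_1(M(B\otimes\mathbb K)/B\otimes\mathbb K)\cong K_0(B)$. For some $k$, the image of $U_1\oplus1_k$ is therefore connected to the identity, so it lifts to a unitary. Since $\rho^{\oplus(k+1)}\cong\rho$, we may take $U_1$ unitary.

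(b) As in (a), adding a degenerate cycle gives a representative $(\rho,F_1)$ with $\rho$ ample and $F_1=F_1^*$. With $W$ as above, $(\sigma_0,W^*F_1W)$ defines a unitarily equivalent extension, and hence the same class. ∎

## 3. Two lemmas

Call a unital \*-homomorphism $\sigma:A\to M(J)$ *rich* if $\lambda(J)\subset\lambda(\sigma(A))''$ for every nondegenerate representation $\lambda$ of $J$, extended to $M(J)$.

The basic example is a finite or countable family of pairwise inequivalent irreducible representations on Hilbert spaces $H_n$. Their direct sum generates the von Neumann algebra $\prod_nB(H_n)$, which is the bidual of the $c_0$-sum $J=\bigoplus_n\mathbb K(H_n)$. Hence the direct sum is rich.

The next lemma is in the spirit of Kadison's transitivity theorem and of the perturbation arguments of Blackadar and Kirchberg [BK].

**Lemma 2.** *Let $\sigma:A\to M(J)$ be rich. Let $\Phi:M(J)\to M(J)$ be a bounded linear idempotent that is strictly continuous on bounded sets. Assume that $\Phi(J)\subset J$ and $\Phi(\sigma(A))\subset J$. Then $\delta=\Phi\circ\sigma$ maps $A$ onto $\Phi(J)$.*

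*Consequently, if $J^0\subset J$ is a dense subspace with $\Phi(J^0)\subset J^0$, then $\delta^{-1}(J^0)$ is dense in $A$.*

*Proof.* Since $\Phi$ is idempotent, $\Phi(J)$ is closed and contains $\delta(A)$. Let $g\in\Phi(J)^*$ and put $f=g\circ\Phi|_J\in J^*$. Then $f\circ\Phi=f$ on $J$, and $\|f\|\ge\|g\|$.

Extend $f$ normally to $J^{**}\supset M(J)$. The extension is strictly continuous on bounded subsets of $M(J)$. If $(e_i)$ is an approximate unit of $J$, then
$$f(\sigma(a))=\lim_if(\sigma(a)e_i)=\lim_if\big(\Phi(\sigma(a)e_i)\big)=f(\delta(a))=g(\delta(a)).$$

By richness and Kaplansky's density theorem, the image of the unit ball of $A$ is weak\* dense in the unit ball of $J^{**}$. Hence
$$\|g\circ\delta\|=\|f\circ\sigma\|=\|f\|\ge\|g\|.$$
The adjoint of $\delta:A\to\Phi(J)$ is thus bounded below, so $\delta$ is surjective and open. Finally, $\Phi(J^0)$ is dense in $\Phi(J)$, and the preimage of a dense set under an open map is dense. ∎

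Call a Fredholm module $(\pi,H,F)$ *normalized* if $\pi$ is unital, $F=F^*=F^3$ and $\dim\ker F<\infty$. If $\pi$ is unital and $F=F^*$, then $\operatorname{sgn}F$ is a normalized compact perturbation of $F$, and
$$\|\operatorname{sgn}F-F\|\le\|F^2-1\|.\tag{2}$$

The following lemma uses the filtration method of Connes and Voiculescu [Co, V2], with weights to accommodate infinitely many generators.

**Lemma 3.** *Let $(\pi,H,F)$ be normalized. Let $\mathcal A\subset A$ be a countably generated \*-subalgebra on which $F$ has finite-rank commutators. Then there is a self-adjoint $D$, odd in the graded case, with $\operatorname{sgn}D=F$ and $\operatorname{Tr}e^{-|D|}<\infty$, such that $\mathcal A$ preserves $\operatorname{Dom}D$ and has bounded commutators with $D$.*

*Proof.* Let $a_1,a_2,\dots$ be self-adjoint generators of $\pi(\mathcal A)$, and let $(\xi_k)$ be a total sequence in $H$. Let $\gamma$ be the grading, with $\gamma=1$ in the odd case.

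The operators $F$ and $\gamma$ generate a finite-dimensional algebra. So there is a finite-dimensional subspace $W_k$, invariant under both, that contains $\xi_k$ and the range of $[F,a_k]$. Choose integers $1\le w_1<w_2<\cdots$ with $\dim W_k\le w_k$. Define
$$L_0=0,\qquad L_n=L_{n-1}+\sum_{k:\,w_k\le n}\big(W_k+a_kL_{n-w_k}\big).$$
The union of the $L_n$ is dense. Since $Fa_k\xi=a_kF\xi+[F,a_k]\xi$, induction shows that each $L_n$ is invariant under $F$ and $\gamma$. Since the weights are distinct,
$$\dim L_n\le\dim L_{n-1}+n+\sum_{j<n}\dim L_j.$$
By induction, $\dim L_n\le4^n$.

Let $Q_n$ be the projection onto $L_n\ominus L_{n-1}$, and put $N=\sum_{n\ge1}nQ_n$. Then $N$ commutes with $F$ and $\gamma$. Because $a_kL_n\subset L_{n+w_k}$ and $a_k=a_k^*$, we have $Q_ma_kQ_n=0$ for $|m-n|>w_k$. Therefore
$$[N,a_k]=\sum_{|j|\le w_k}j\sum_nQ_{n+j}a_kQ_n$$
is bounded.

Put $D=2NF$. The subspace $\bigcup_nL_n$ is a core for $D$ that is invariant under each $a_k$. On it,
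$$[D,a_k]=2N[F,a_k]+2[N,a_k]F.$$
This is bounded, because the range of $[F,a_k]$ lies in $L_{w_k}$. Finally, $\operatorname{sgn}D=F$ and
$$\operatorname{Tr}e^{-|D|}\le\dim\ker F+\sum_n4^ne^{-2n}<\infty.\qquad∎$$

## 4. Proof of Theorem A

### Reduction to the unital case

Let $A$ be admissible and nonunital. Its unitization $A^+$ is admissible: if $\pi(a)+1$ were compact in the given irreducible representation $\pi$, then the faithful image of $A$ in the Calkin algebra would be unital.

The UCT passes to $A^+$, and $K^*(A^+)\to K^*(A)$ is onto. A dense unital \*-subalgebra of $A^+$ meets $A$ in a dense subalgebra. The representations constructed below are direct sums of faithful irreducible ones, so they restrict to nondegenerate representations of $A$. We may therefore assume that $A$ is unital.

### Independent cycles

Call a sequence of normalized cycles $z_n=(\pi_n,H_n,F_n)$ *independent* if the following hold:

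- each odd $z_n$ has a faithful irreducible representation;
- each even $z_n$ has faithful irreducible representations on $H_n^+$ and on $H_n^-$;
- all these irreducible representations are pairwise inequivalent.

Put $J_n=\mathbb K(H_n)$ in the odd case and $J_n=\mathbb K(H_n^+)\oplus\mathbb K(H_n^-)$ in the even case. Then $(\pi_n):A\to M(\bigoplus_nJ_n)$ is rich, and so is every finite subfamily.

For $j\in\{-1,0,1\}$, let $P_{n,j}$ be the spectral projection of $F_n$ at $j$. Define
$$\Phi_n(T)=T-\sum_jP_{n,j}TP_{n,j},\qquad\delta_n=\Phi_n\circ\pi_n.$$
In the even case the grading permutes the $P_{n,j}$, so $\Phi_n$ preserves even operators. Thus $\Phi_n$ is a strictly continuous idempotent on $M(J_n)$ of norm at most $2$. It preserves $J_n$ and the finite-rank operators. Moreover,
$$\Phi_n(T)=\sum_{i\ne j}\frac{P_{n,i}[F_n,T]P_{n,j}}{i-j},\qquad[F_n,T]=[F_n,\Phi_n(T)].\tag{3}$$
In particular, $\delta_n(A)\subset J_n$.

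### The countable case

By (G1) and Lemma 1 with $B=\mathbb C$, the classes in $S$ are represented by an independent sequence $(z_n)$. By Lemma 2, $(\delta_1,\dots,\delta_n)$ maps $A$ onto $\bigoplus_{j\le n}\Phi_j(J_j)$. Hence
$$\delta_n:\bigcap_{j<n}\ker\delta_j\longrightarrow\Phi_n(J_n)$$
is surjective and open. The finite-rank operators are dense in its range.

Let $a\in A$ and $\varepsilon>0$. Inductively choose $b_n\in\bigcap_{j<n}\ker\delta_j$ with $\|b_n\|<2^{-n}\varepsilon$ such that $\delta_n(a+b_1+\dots+b_n)$ has finite rank. Then $a'=a+\sum_nb_n$ is within $\varepsilon$ of $a$, and every $\delta_n(a')$ has finite rank. By (3), so does every $[F_n,\pi_n(a')]$.

Let $\mathcal A$ be the unital \*-algebra generated by a countable dense set of such elements $a'$. Lemma 3 applies to each $z_n$ and gives the result.

### The UCT case

For a countable set $I$ and $m\in\mathbb Z^I$, define $[m]\in K^0(c_0(I))$ by taking $|m_n|$ copies of evaluation at each $n$, graded by the sign of $m_n$, with the zero operator. It induces the homomorphism $m:\mathbb Z^{(I)}\to\mathbb Z$ on $K_0$.

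**Lemma 4.** *Let $A$ satisfy the UCT, and let $i\in\{0,1\}$. There is $y\in KK^i(A,c_0)$ such that every class in $K^i(A)$ has the form $y\otimes_{c_0}[m]$.*

*Proof.* When $K_1(B)=0$, the UCT [RS] gives an exact sequence, natural in $B$:
$$0\to\operatorname{Ext}(K_{i+1}(A),K_0(B))\to KK^i(A,B)\to\operatorname{Hom}(K_i(A),K_0(B))\to0.$$

Let $G$ be the quotient of $K_i(A)$ by the common kernel of all homomorphisms $K_i(A)\to\mathbb Z$. It is countable and embeds in $\mathbb Z^{\mathbb N}$. By the Baer–Specker theorem it is free, say $G\cong\mathbb Z^{(I)}$. Lift the quotient map to $y'\in KK^i(A,c_0(I))$. Every homomorphism $K_i(A)\to\mathbb Z$ is then induced by some $y'\otimes[m']$.

Next choose a countable free resolution
$$0\to\mathbb Z^{(I')}\to\mathbb Z^{(I'')}\to K_{i+1}(A)\to0,$$
and let $y''\in KK^i(A,c_0(I'))$ be the image of its extension class. Every element of $\operatorname{Ext}(K_{i+1}(A),\mathbb Z)$ is a pushout of this resolution. Its image in $K^i(A)$ therefore has the form $y''\otimes[m'']$.

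So every class equals $y'\otimes[m']+y''\otimes[m'']$. Take $y=(y',y'',0)$ over $c_0(I\sqcup I'\sqcup\mathbb N)\cong c_0$. ∎

Apply Lemma 1 with $B=c_0$ to the two classes given by Lemma 4. By (G1), we can take all fibres of the three ample representations involved to be irreducible and pairwise inequivalent.

The fibre operators satisfy $\|F_n^2-1\|\to0$. By (2), replacing each $F_n$ by $\operatorname{sgn}F_n$ is a compact perturbation over $c_0$. Also $\ker F_n=0$ for all large $n$.

Merging the two parities gives an independent sequence $(z_n)$ with $\|[F_n,\pi_n(a)]\|\to0$ for all $a\in A$. Every K-homology class is represented by a direct sum
$$\bigoplus_nm_nz_n,\qquad m_n\in\mathbb Z,\tag{4}$$
over the indices of the relevant parity. Here a negative multiplicity means copies of the opposite cycle. Each sum (4) is normalized. Adding one cycle $z_n\oplus(-z_n)$ ensures that its representation is faithful.

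Put $J=\bigoplus_nJ_n$ and $\Phi=(\Phi_n)$. By (3), $(\delta_n(a))_n\in J$ for every $a$. Let $J^0$ consist of the finitely supported sequences of finite-rank operators in $J$. By Lemma 2, there is a dense set of $a\in A$ for which every $\delta_n(a)$ has finite rank and all but finitely many vanish.

By (3), such an element has a finite-rank commutator in every sum (4), whatever the multiplicities. Let $\mathcal A$ be the unital \*-algebra generated by a countable dense set of these elements. Lemma 3 applies to each sum (4) and gives the result.

### Arbitrary Cuntz–Krieger algebras

A Cuntz–Krieger algebra is the C\*-algebra of a finite graph, and its generators are sums of edge generators. By [Cr, Corollary 1.7], every class has a representative $(\pi,H,F)$ with $F=F^*=F^{-1}$ and with finite-rank commutators on these generators.

Put $e=\pi(1)$. Then $(eFe)^2-e$ has finite rank, so $\operatorname{sgn}(eFe)-eFe$ has finite rank. Compress to $eH$, replace $eFe$ by its sign, add a faithful unital degenerate cycle, and apply Lemma 3. This completes the proof of Theorem A. ∎

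## 5. Proof of Theorem B

For odd classes we need a rich family of representations parametrized by a circle.

**Proposition 5.** *Let $A$ be unital, simple, separable and infinite-dimensional, and let $Y=\{0\}\cup\mathbb T\subset\mathbb C$. There is a rich and ample representation $\sigma:A\to M(C(Y)\otimes\mathbb K)$.*

*Proof.* **Construction.** The algebra $A$ is not of type I. Take $q$ as in (G2), and identify $\mathcal U=qAq$ with $\bigotimes_1^\infty M_2$. For $t\in Y$ put
$$\xi_t=\frac{(1,t)}{\sqrt{1+|t|^2}}\in\mathbb C^2.$$
Let $\omega_t$ be the product state of $\mathcal U$ given by $\xi_t$ in every factor. The formula $\omega(x)(t)=\omega_t(x)$ defines a unital completely positive map $\omega:\mathcal U\to C(Y)$.

Apply the Stinespring construction to $a\mapsto\omega(qaq)$. This gives a countably generated Hilbert $C(Y)$-module $\mathcal E$, a unital representation $\sigma$ on it, and $\eta\in\mathcal E$ with
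$$\langle\eta,\sigma(a)\eta\rangle=\omega(qaq),\qquad\overline{\operatorname{span}}\ \sigma(A)\eta\,C(Y)=\mathcal E.$$
Every nonzero unital representation of $A$ is infinite-dimensional and faithful modulo compacts. By (DD), $\mathcal E\cong C(Y)\otimes\ell^2$, and $\sigma$ is ample.

**Reduction.** Every nondegenerate representation of $\mathbb K(\mathcal E)$ acts on a space $\mathcal H=\mathcal E\otimes_{C(Y)}L$, where $L$ is a unital representation space of $C(Y)$. The algebras $A$ and $C(Y)$ act on $\mathcal H$ and commute. The map $V\ell=\eta\otimes\ell$ is a $C(Y)$-linear isometry from $L$ to $\mathcal H$.

The image of $\mathbb K(\mathcal E)$ is the closed span of the operators $\sigma(a)fVV^*\sigma(b)$, with $a,b\in A$ and $f\in C(Y)$. So it suffices to show that $fVV^*$ lies in $\mathcal N=\sigma(A)''\subset B(\mathcal H)$ for every $f$.

Let $Q\in\mathcal N$ be the image of $q$ under the normal extension of $\sigma$. Since $q$ is closed, it is the decreasing limit of positive contractions $e_i\in A$ with $e_iq=q$. We have $V^*\sigma(e_i)V=\omega(q)=1$. Hence $V^*QV=1$, that is, $QV=V$.

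The normal extension therefore restricts to a unital representation $\kappa$ of $\mathcal U$ on $Q\mathcal H$ with values in $\mathcal N$. It satisfies $V^*\kappa(x)V=\omega(x)$, and $\kappa(\mathcal U)VL=Q\sigma(A)VL$ is total in $Q\mathcal H$.

**Step 1: $C(Y)Q\subset\mathcal N$.** Let $z$ be the coordinate function on $Y$, and let $v_k$ be the matrix $2e_{12}$ in the $k$th factor of $\mathcal U$. For $t\in Y$,
$$\omega_t(v_k)=\frac{2t}{1+|t|^2}=t.$$
Put $h_n=\frac1n\sum_{k\le n}v_k$. Since the $\omega_t$ are product states,
$$\|(\kappa(h_n)-z)V\|^2\le\big\|\omega(h_n^*h_n)-|z|^2\big\|\le 4/n.$$
Also $\|h_n\|\le2$, and $\|[h_n,x]\|\to0$ for every $x\in\mathcal U$. It follows that $(\kappa(h_n)-z)\kappa(x)V\to0$ for every $x$, so $\kappa(h_n)\to zQ$ strongly. By Stone–Weierstrass, $C(Y)Q\subset\mathcal N$.

**Step 2: $VV^*\in\mathcal N$.** By Step 1, $\kappa$ extends to a representation of $C(Y)\otimes\mathcal U=C(Y,\mathcal U)$ on $Q\mathcal H$ with values in $\mathcal N$. Let $r_n(t)\in\mathcal U$ be the projection onto $\xi_t^{\otimes n}$ in the first $n$ factors. Since $\omega_t(r_n(t))=1$, we have $\kappa(r_n)V=V$.

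If $x$ lies in the first $n$ factors, then $r_nxr_n=\omega(x)r_n$. Hence
$$\kappa(r_n)\kappa(x)V=V\omega(x)=VV^*\kappa(x)V.$$
Thus $\kappa(r_n)\to VV^*$ strongly. Finally, $fVV^*=(fQ)VV^*\in\mathcal N$. ∎

We now prove Theorem B. Let $H=\ell^2$.

### Choice of a cycle

Put $X=\{1\}$ for an even class $x$, and $X=\mathbb T$ for an odd class $x$. Restrict the representation of Proposition 5 to $\{0\}\cup X$. Richness passes to quotients of $J$, so this gives a rich representation
$$(\sigma_0,\sigma_1):A\to M(J),\qquad J=\mathbb K(H)\oplus C(X,\mathbb K(H)).$$
We also regard $\sigma_0$ as a constant ample representation over $X$.

*Even case.* By Lemma 1, $x=[\sigma_0,\sigma_1,U]$ with $U$ Fredholm. It suffices to treat one of $x$ and $-x$, so we may assume $\operatorname{ind}U\le0$. After a compact perturbation, $U$ is an isometry with finite-dimensional cokernel.

*Odd case.* Let $\partial=-i\,d/d\theta$ on $L^2(\mathbb T)$. By Bott periodicity, the restriction of $[\partial]\in K^1(C(\mathbb T))$ to $C_0(\mathbb T\setminus\{1\})$ is invertible in KK-theory. Hence
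$$x=y\otimes_{C(\mathbb T)}[\partial],$$
where $y\in KK^0(A,C(\mathbb T))$ comes from $KK^0(A,C_0(\mathbb T\setminus\{1\}))$. Since $K_0(C_0(\mathbb T\setminus\{1\}))=0$, we have $y_*[1_A]=0$.

By Lemma 1, $y=[\sigma_0,\sigma_1,U]$ with $U$ unitary. Replace $\sigma_1$ by $U^*\sigma_1U$, which preserves richness. We may then take $U=1$.

In both cases, $U\in B(H)$ is now a constant isometry with finite-dimensional cokernel.

### Block diagonalization

Since $A$ is quasidiagonal and $\sigma_0$ is faithful modulo compacts, there are finite-rank projections $P_n\uparrow1$ with $\|[P_n,\sigma_0(a)]\|\to0$ for all $a$ [BO, §7.2]. Pass to a subsequence so that these norms are summable for each $a$ in a countable dense set. Put
$$P_0=0,\qquad Q_n=P_n-P_{n-1},\qquad E(T)=\sum_nQ_nTQ_n.$$
For $a$ in that dense set, the series
$$\sigma_0(a)-E(\sigma_0(a))=\sum_n[\sigma_0(a),Q_n]Q_n$$
converges in norm. By continuity, the left-hand side is compact for every $a\in A$.

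Define $\Phi$ on $M(J)$ by
$$\Phi(T_0,T_1)=\big(T_0-E(T_0),\ T_1-UE(T_0)U^*\big).$$
This is a bounded idempotent that preserves $J$. It is strictly continuous on bounded sets because the $Q_n$ have finite rank. Since $\sigma_1(a)-U\sigma_0(a)U^*\in C(X,\mathbb K(H))$, it maps the image of $A$ into $J$.

Let $H_0=\bigcup_nP_nH$ and $H_1=UH_0+\ker U^*$. Let $\mathcal F_i$ be the span of the rank-one operators formed from two vectors of $H_i$. Let $J^0$ consist of the pairs $(k_0,k_1)$ where $k_0\in\mathcal F_0$ and $k_1$ is a trigonometric polynomial on $X$ with coefficients in $\mathcal F_1$. This subspace is dense in $J$ and $\Phi$-invariant.

By Lemma 2, a dense set of $a\in A$ satisfies
$$\sigma_0(a)=b+k_0,\qquad\sigma_1(a)=UbU^*+k_1,\tag{5}$$
where $b=E(\sigma_0(a))$ commutes with every $Q_n$, and $(k_0,k_1)\in J^0$.

Put $d_n=\operatorname{rank}Q_n$, $\lambda_n=e^{n+d_n}$ and $N=\sum_n\lambda_nQ_n$. Then
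$$\sum_nd_n\lambda_n^{-\varepsilon}<\infty\qquad\text{for all }\varepsilon>0.\tag{6}$$
Let $\mathcal A$ be the \*-algebra generated by the elements satisfying (5).

### Even classes

On $H\oplus H$, with representation $\sigma_0\oplus\sigma_1$, set
$$D=\begin{pmatrix}0&NU^*\\UN&0\end{pmatrix}.$$
It commutes with $b\oplus UbU^*$. The operator $k_0\oplus k_1$ and its adjoint have finite rank and range in $\operatorname{Dom}D$. So $D$ defines a spectral triple on $\mathcal A$.

Its phase represents $[\sigma_0,\sigma_1,U]=x$. Its kernel is finite-dimensional, so by (6) it is $p$-summable for all $p>0$.

### Odd classes

By (5), the operator $G=\begin{pmatrix}0&N\\N&0\end{pmatrix}$ on $C(\mathbb T)\otimes(H\oplus H)$ defines an unbounded Kasparov module representing $y$. On $L^2(\mathbb T)\otimes(H\oplus H)$, set
$$D=\begin{pmatrix}\partial&N\\N&-\partial\end{pmatrix}.$$
This is a direct sum of self-adjoint $2\times2$ matrices with eigenvalues $\pm\sqrt{k^2+\lambda_n^2}$, where $k\in\mathbb Z$.

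The trigonometric polynomials with coefficients in $H_0\oplus H_0$ form a core that is invariant under the operators in (5). The operator $b\oplus b$ commutes with $D$, and $k_0\oplus k_1$ has a bounded commutator with $D$. So $D$ defines an odd spectral triple on $\mathcal A$.

It represents $y\otimes[\partial]=x$ by Kucerovsky's criterion [Ku], whose three conditions hold as follows.

- *Connection.* For a homogeneous $\xi$ in the core above, let $T_\xi f=\xi\otimes f$. Then $DT_\xi-(-1)^{\deg\xi}T_\xi\partial$ is bounded.
- *Domain.* We have $D^2=G^2+\partial^2$, so $\operatorname{Dom}D\subset\operatorname{Dom}G$.
- *Positivity.* For $\zeta\in\operatorname{Dom}D$, we have $\langle G\zeta,D\zeta\rangle+\langle D\zeta,G\zeta\rangle=2\|G\zeta\|^2\ge0$.

For $p>1$, (6) gives
$$\operatorname{Tr}|D|^{-p}=2\sum_nd_n\sum_{k\in\mathbb Z}(k^2+\lambda_n^2)^{-p/2}\le C_p\sum_nd_n\lambda_n^{1-p}<\infty.$$

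### Sharpness

Let $(\mathcal A,H,D)$ be any $1$-summable odd spectral triple. Its eigenvalue counting function is $o(\lambda)$, so there are $c_n>0$ with $g_n=\operatorname{dist}(c_n,\operatorname{spec}D)\to\infty$. Put $R_n=1_{(c_n,\infty)}(D)$. The resolvent formula for $\operatorname{sgn}(D-c_n)$ gives, for $a\in\mathcal A$,
$$\|[R_n,a]\|\le\frac1{2\pi}\int_{\mathbb R}\frac{\|[D,a]\|}{g_n^2+s^2}\,ds=\frac{\|[D,a]\|}{2g_n}.$$
Thus $\|[R_n,a]\|\to0$ for all $a\in A$.

For a unitary matrix $u$ over $A$, the compression $R_nuR_n$ is therefore invertible for large $n$. Since $R_n$ is a finite-rank perturbation of $1_{[0,\infty)}(D)$, the index pairing with $[u]$ vanishes. This completes the proof of Theorem B. ∎

## 6. Proof of Theorem D

Write $\mu_1(T)\ge\mu_2(T)\ge\cdots$ for the singular values of a compact operator $T$. The following is a tensor product analogue of the higher rank rigidity in [Pu].

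**Proposition 6.** *Let $A$ and $B$ be unital and separable. Suppose that $B$ has no nonzero finite-dimensional representation, and that $s_1,s_2\in A$ are isometries with orthogonal ranges. If a Fredholm module $(\pi,H,F)$ over $A\otimes B$ satisfies*
$$\sum_{k\ge1}\frac{\mu_k([F,\pi(s_i\otimes1)])}{k}<\infty\qquad(i=1,2),$$
*then its K-homology class is zero.*

*Proof.* After compressing by $\pi(1)$, we may assume that $\pi$ is unital. Write $s_i$ for $\pi(s_i\otimes1)$, and put
$$\Theta(T)=\tfrac12(s_1^*Ts_1+s_2^*Ts_2).$$
The $2^n$ products $s_w$ of length $n$ are isometries with orthogonal ranges. For compact $T$ and unit vectors $\xi,\eta$, Ky Fan's inequality gives
$$|\langle\Theta^n(T)\xi,\eta\rangle|=2^{-n}\Big|\sum_{|w|=n}\langle Ts_w\xi,s_w\eta\rangle\Big|\le2^{-n}\sum_{k\le2^n}\mu_k(T).$$
Consequently,
$$\|\Theta^n(T)\|\to0,\qquad\sum_{n\ge0}\|\Theta^n(T)\|\le2\sum_k\frac{\mu_k(T)}k.\tag{7}$$

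We have $\Theta(F)-F=\frac12\sum_is_i^*[F,s_i]$. By (7) and the hypothesis, $\Theta^n(F)$ converges in norm to a compact perturbation $F'$ of $F$ with $\Theta(F')=F'$. In the graded case $F'$ is odd.

For $b\in B$, the operator $[F',\pi(1\otimes b)]$ is compact and fixed by $\Theta$. By (7) it vanishes. The compact operators
$$[F',\pi(a\otimes1)],\qquad F'^2-1,\qquad F'-F'^*$$
therefore all commute with $\pi(1\otimes B)$.

If $T$ were a nonzero compact operator commuting with $\pi(1\otimes B)$, an eigenspace of $T^*T$ would give a nonzero finite-dimensional representation of $B$. So these operators vanish, and $(\pi,H,F')$ is degenerate. ∎

*Proof of Theorem D.* The algebras $O_\Lambda$ and $O_{\Lambda^T}$ are unital, simple and purely infinite. Their tensor product is admissible, so the first assertion follows from Theorem A.

Suppose $\det(1-\Lambda)\ne\pm1$. Then $K_0(O_{\Lambda^T})\cong\operatorname{coker}(1-\Lambda)\ne0$. By [KP], the product with $\Delta$ is an isomorphism $K_0(O_{\Lambda^T})\to K^1(O_\Lambda)$. Hence $\Delta\ne0$.

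Assume that a representative $(\pi,H,F)$ of $\Delta$ is $p$-summable, with $1\le p<\infty$, on a \*-subalgebra containing all $S_i\otimes1$. Let $\mathcal C$ be the set of $a\in O_\Lambda$ for which $[F,\pi(a\otimes1)]$ and $[F,\pi(a^*\otimes1)]$ lie in the Schatten class $\mathcal L^p$. This is a dense unital \*-subalgebra, and its matrix algebras are closed under holomorphic functional calculus.

Approximate a row of two isometries of $O_\Lambda$ with orthogonal ranges by a row $v$ over $\mathcal C$. Then $(s_1,s_2)=v(v^*v)^{-1/2}$ consists of isometries in $\mathcal C$ with orthogonal ranges. By Hölder's inequality they satisfy the hypothesis of Proposition 6. This gives $\Delta=0$, a contradiction. ∎

## References

- [BCH] M. Bekka, M. Cowling, P. de la Harpe, *Simplicity of the reduced C\*-algebra of PSL(n,Z)*, Int. Math. Res. Not. (1994).
- [BK] B. Blackadar, E. Kirchberg, *Inner quasidiagonality and strong NF algebras*, Pacific J. Math. 198 (2001).
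- [BO] N. Brown, N. Ozawa, *C\*-Algebras and Finite-Dimensional Approximations*, AMS, 2008.
- [Co] A. Connes, *Compact metric spaces, Fredholm modules, and hyperfiniteness*, Ergodic Theory Dynam. Systems 9 (1989).
- [Cr] T. Crisp, *Fredholm modules over graph C\*-algebras*, arXiv:1408.0918.
- [DGL] R. Deeley, M. Goffeng, L. Lorenzo, *Finite-summability in the noncommutative geometry of crossed products*, arXiv:2611.19583.
- [Di] J. Dixmier, *C\*-Algebras*, North-Holland, 1977.
- [EN] H. Emerson, B. Nica, *K-homological finiteness and hyperbolic groups*, arXiv:1312.4646.
- [Ge] D. M. Gerontogiannis, *On finitely summable Fredholm modules from Smale spaces*, arXiv:2112.02371.
- [GGM] D. M. Gerontogiannis, M. Goffeng, B. Mesland, *Heat operators and isometry groups of Cuntz–Krieger algebras*, arXiv:2406.07416.
- [GM] M. Goffeng, B. Mesland, *Spectral triples and finite summability on Cuntz–Krieger algebras*, arXiv:1401.2123.
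- [GRU] M. Goffeng, A. Rennie, A. Usachev, *Constructing KMS states from infinite-dimensional spectral triples*, J. Geom. Phys. 143 (2019).
- [KN] D. Kucerovsky, P. W. Ng, *An abstract Pimsner–Popa–Voiculescu theorem*, J. Operator Theory 55 (2006).
- [KP] J. Kaminker, I. Putnam, *K-theoretic duality for shifts of finite type*, Comm. Math. Phys. 187 (1997).
- [Ku] D. Kucerovsky, *The KK-product of unbounded modules*, K-Theory 11 (1997).
- [Pe] G. K. Pedersen, *C\*-Algebras and Their Automorphism Groups*, Academic Press, 1979.
- [PPV] M. Pimsner, S. Popa, D. Voiculescu, *Homogeneous C\*-extensions of C(X)⊗K(H), I*, J. Operator Theory 1 (1979).
- [Pu] M. Puschnigg, *Finitely summable Fredholm modules over higher rank groups and lattices*, arXiv:0806.2759.
- [Ra] S. Rave, *On finitely summable K-homology*, PhD thesis, Münster, 2012.
- [RS] J. Rosenberg, C. Schochet, *The Künneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor*, Duke Math. J. 55 (1987).
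- [SZ] A. Skalski, J. Zacharias, *A note on spectral triples and quasidiagonality*, arXiv:0810.5363.
- [TWW] A. Tikuisis, S. White, W. Winter, *Quasidiagonality of nuclear C\*-algebras*, Ann. of Math. 185 (2017).
- [V1] D. Voiculescu, *A non-commutative Weyl–von Neumann theorem*, Rev. Roumaine Math. Pures Appl. 21 (1976).
- [V2] D. Voiculescu, *On the existence of quasicentral approximate units relative to normed ideals, I*, J. Funct. Anal. 91 (1990).
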